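\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\bN{{\mathbb N}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bI{{\mathbb I}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bk{{\bf k}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\one{{\bf 1}}
\def\matnm{{\rm Mat}_{n,m}(\bR)}
\def\card{\mathop{\rm card}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\pro{\noindent{\bf Proof. }}

\title{A short proof of the metrical theorem on approximation by primitive points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}

\medskip

Dani, Laurent and Nogueira proved theorems of Khintchine--Groshev type for the
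inequality $|\Theta\bq+\bp-\by|\le\psi(|\bq|)$, in which the integer vector
$(\bq,\bp)$ must be primitive on each component of a partition $\pi$ of its
coordinates. We give a short and self-contained proof of these theorems. One
argument covers all dimensions, every fixed $\by$, every non-increasing $\psi$
and every partition without singletons. It needs no zero-one law, no overlap
estimate and no converse to the Borel--Cantelli lemma. Instead, we show that if
a compact set of positive measure consisted of non-approximable matrices, then
a bounded set would contain disjoint gaps of infinite total volume.

\vskip 7mm

\section{Introduction}

Let $m,n\in\bN=\{1,2,\dots\}$. Vectors are columns, and $(\bq,\bp)$ is the
element of $\bR^{m+n}$ obtained by placing $\bq\in\bR^m$ above $\bp\in\bR^n$.
The space $\matnm$ of real $n\times m$ matrices is identified with $\bR^{nm}$.
On each of these spaces $\lambda$ is the Lebesgue measure, and all distances
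refer to the supremum norm $|\cdot|$. Cubes are open, with sides parallel to
the axes.

Let $\pi$ be a partition of $\{1,\dots,m+n\}$ whose components
$\pi_1,\dots,\pi_s$ all have at least two elements. Following \cite{DLN}, we put
$$
P(\pi)=\Big\{\bv\in\bZ^{m+n}:\ \gcd(v_i:\ i\in\pi_j)=1
\ \mbox{ for } j=1,\dots,s\Big\}.
$$
The purpose of this note is to give a simple proof of the following statement.
In inequalities involving $\psi(|\bq|)$ it is understood that $\bq\neq 0$.

\begin{theorem}\label{thm1}
Let $\pi$ be as above, let $\psi:\bN\to(0,\infty)$ be non-increasing, and let
$\by\in\bR^n$. If the series
$$
\sum_{j\ge1}j^{m-1}\psi(j)^n \leqno{(1.1)}
$$
diverges, then for almost every $\Theta\in\matnm$ the inequality
$$
|\Theta\bq+\bp-\by|\le\psi(|\bq|) \leqno{(1.2)}
$$
has infinitely many solutions $(\bq,\bp)\in P(\pi)$. If the series converges,
then for almost every $\Theta$ it has only finitely many solutions in
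$\bZ^{m+n}$.
\end{theorem}

Without the constraint $(\bq,\bp)\in P(\pi)$ this is the inhomogeneous
Khintchine--Groshev theorem; see \cite{Sc,Sp,Sz}. The constraint was studied
by Laurent and Nogueira \cite{LN} for $m=n=1$, and then in all dimensions by
Dani, Laurent and Nogueira \cite{DLN}. The latter assume that each component
of $\pi$ has at least $n+1$ elements and that $j^{m-1}\psi(j)^n$ is
non-increasing; both conditions imply ours. They treat almost every pair
$(\Theta,\by)$, as well as the case $\by=0$. The statement for each fixed $\by$
under the weaker hypotheses is due to Allen and Ram\'{\i}rez
\cite[Theorem~1]{AR}. Our contribution is therefore the proof and not the
statement.

A change of variables allows a matrix coefficient in front of $\bp$.

\begin{theorem}\label{thm2}
Let $\pi$, $\psi$ and $\by$ be as in Theorem~\ref{thm1}. Both conclusions of
that theorem hold for the inequality
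$$
|\Theta\bq+\Phi\bp-\by|\le\psi(|\bq|) \leqno{(1.3)}
$$
and almost every pair $(\Theta,\Phi)\in{\rm Mat}_{n,m+n}(\bR)$.
\end{theorem}

The doubly metrical form is also immediate.

\begin{corollary}\label{cor}
Let $\pi$ and $\psi$ be as in Theorem~\ref{thm1}. Both conclusions of that
theorem hold for almost every pair $(\Theta,\by)\in\matnm\times\bR^n$.
\end{corollary}

\pro For any $P\subseteq\bZ^{m+n}$, the pairs $(\Theta,\by)$ for which (1.2)
has infinitely many solutions in $P$ form a Borel set. Apply Theorem~\ref{thm1}
and Fubini's theorem. \qed

\medskip

Theorems~1.1, 1.2 and 1.3 of \cite{DLN} are contained, respectively, in
Corollary~\ref{cor}, the case $\by=0$ of Theorem~\ref{thm1}, and
Theorem~\ref{thm2}.

The earlier proofs rest on the second moment method. In \cite{DLN}, estimates
for pairwise overlaps and for sums of Euler's function give positive measure.
Full measure then comes from Moore's ergodicity theorem and an extension of a
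lemma of Cassels, and the case $m=n=1$ calls on \cite{LN} and on Khintchine's
theorem. The proof in \cite{AR} avoids ergodic theory by working locally. It
still needs overlap estimates, and it evaluates sums of Euler's function over
spheres in several cases, according to the shape of $\pi$.

We use none of these tools, and we do not assume the unconstrained theorem.
Suppose that $K$ is a compact set of positive measure on which (1.2) has no
large solution in $P(\pi)$. A first moment computation shows that, at each
scale $|\bq|\asymp Q$, a fixed proportion of $K$ lies close to the subspaces
$\Theta\bq+\bp=\by$. As $K$ must avoid thin neighbourhoods of these subspaces,
it has gaps of total volume $\gg Q^m\psi(3Q)^n$. The key point is that the gaps
belonging to $Q=3,9,27,\dots$ can be chosen to be \emph{disjoint}, simply by
placing them at different distances from $K$. Hence (1.1) converges.

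Several of the ideas have a history. The passage from a covering property at
single scales to a divergence theorem is the scheme of ubiquitous systems, for
which see Beresnevich, Dickinson and Velani \cite{BDV}. Our Lemma~\ref{gaps}
takes the place of their ubiquity theorem. Its proof is in the spirit of the
volume arguments used for porous sets, as in \cite{KR}; we do not know of an
earlier use of it for theorems of Khintchine type. Smoothing a counting
function with Fej\'er kernels and estimating its Fourier series on average is a
standard device of discrepancy theory; see for instance Beck \cite{Be}.
Slicing matrices along their first column is borrowed from
\cite[Section~3]{DLN}.

Section~2 contains the lemma on gaps, and Section~3 recalls the density of
$P(\pi)$, which is the only arithmetic we need. The estimate at a single scale
is obtained in Section~4, and the theorems are deduced in Section~5.

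\section{A general lemma on gaps}

The following lemma says that a bounded set cannot be close to large holes at
too many scales.

\begin{lemma}\label{gaps}
Let $C$ be a subset of a unit cube in $\bR^n$. For each integer $t\ge t_0$ let
$r_t$ and $\rho_t$ be positive numbers, with $r_{t+1}\le r_t/3$, and let $C_t$
be a measurable subset of $C$. Suppose that for every $\xi\in C_t$ there is a
point $\bz\in\bR^n$ with
$$
|\bz-\xi|\le\rho_t \quad\mbox{and}\quad \dist(\bz,C)\ge r_t .
$$
Then
$$
\sum_{t\ge t_0}\Big(\frac{r_t}{4\rho_t}\Big)^n\lambda(C_t)\le(1+3r_{t_0})^n .
$$
\end{lemma}

\pro We may assume that $C$ is non-empty. The shells
$$
H_t=\Big\{\bu\in\bR^n:\ \tfrac12 r_t<\dist(\bu,C)<\tfrac32 r_t\Big\}
$$
are pairwise disjoint, since $r_{t+1}\le r_t/3$, and they all lie in one cube
of side $1+3r_{t_0}$. It is thus enough to prove that
$$
r_t^n\,\lambda(C_t)\le(4\rho_t)^n\,\lambda(H_t). \leqno{(2.1)}
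$$

Let $\xi\in C_t$ and let $\bz$ be as in the statement. Along the segment from
$\xi$ to $\bz$, the distance to $C$ passes continuously from $0$ to a value at
least $r_t$. So it equals $r_t$ at some point $\bx$, and
$r_t\le|\bx-\xi|\le\rho_t$. The cube with centre $\bx$ and side $r_t$ is
contained in $H_t$, and all its points are within $2\rho_t$ of $\xi$.
Consequently the set
$$
\{(\xi,\bu)\in C_t\times H_t:\ |\xi-\bu|\le2\rho_t\}
$$
has measure at least $r_t^n\lambda(C_t)$. Integrating first in $\xi$, we see
that its measure is at most $(4\rho_t)^n\lambda(H_t)$. This gives (2.1). \qed

\section{An arithmetical estimate}

The next lemma is classical; we include the proof for completeness. Put
$\kappa=\prod_{j=1}^s\zeta(\card\pi_j)^{-1}>0$.

\begin{lemma}\label{density}
For every open set $\Omega\subseteq\bR^{m+n}$,
$$
\liminf_{Q\to\infty}\ Q^{-m-n}\card\big(P(\pi)\cap Q\Omega\big)\ge
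\kappa\,\lambda(\Omega). \leqno{(3.1)}
$$
\end{lemma}

\pro Let $B$ be a cube in $\bR^\nu$, where $\nu\ge2$, and let $M(R)$ be the
number of non-zero integer points in $RB$. Then $M(R)/R^\nu$ tends to
$\lambda(B)$ as $R\to\infty$. This ratio is bounded on $(0,\infty)$, because
$M(R)=0$ for small $R$. By M\"obius inversion and dominated convergence, the
number of primitive points in $QB$, divided by $Q^\nu$, is
$$
\sum_{k\ge1}\frac{\mu(k)}{k^\nu}\,\frac{M(Q/k)}{(Q/k)^\nu}
\ \longrightarrow\ \frac{\lambda(B)}{\zeta(\nu)}\qquad(Q\to\infty).
$$
Taking the product over the components of $\pi$, we get (3.1) when $\Omega$ is
a cube. The general case follows, since an open set is, up to a null set, a
countable union of disjoint cubes. \qed

\section{Estimating measures at a single scale}

In this section we fix $\by\in\bR^n$, a unit cube $\bI\subset\matnm$, a compact
set $K\subset\bI$ and a number $V>0$. For $Q\in\bN$ define $\delta=\delta_Q>0$ by
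$$
Q^m\delta^n=V .
$$
We consider only those $Q$ for which $\delta\le1$. Let $A_Q$ be the set of
$\Theta\in K$ for which some $(\bq,\bp)\in P(\pi)$ satisfies
$$
Q<q_j<3Q\quad(1\le j\le m),\qquad|\Theta\bq+\bp-\by|<\delta. \leqno{(4.1)}
$$
It is relatively open in $K$, hence Borel. Put $c=2^{-m}3^{-n}\kappa$.

\begin{proposition}\label{scale}
We have\/ $\displaystyle\liminf_{Q\to\infty}\lambda(A_Q)\ge c\,\lambda(K)-1/V$.
\end{proposition}

To prove this we count the solutions of (4.1) with weights. In any dimension let
$$
h(\bx)=\prod_i\max(0,1-|x_i|),
$$
a function with integral $1$. Write $\one=(1,\dots,1)\in\bR^m$. For
$\bv=(\bq,\bp)\in\bZ^{m+n}$ put
$$
w_\bv(\Theta)=h\Big(\frac{\bq-2Q\one}{Q}\Big)\,
h\Big(\frac{\Theta\bq+\bp-\by}{\delta}\Big).
$$
This weight is positive when (4.1) holds and is zero otherwise. We compare the
locally finite sums
$$
S_Q=\sum_{\bv\in P(\pi)}w_\bv\quad\mbox{and}\quad
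T_Q=\sum_{\bv\in\bZ^{m+n}}w_\bv ,
$$
which satisfy $0\le S_Q\le T_Q$. The larger one is close to a constant.

\begin{lemma}\label{upper}
We have\/ $\displaystyle\int_\bI|T_Q-V|\,d\lambda\le1$.
\end{lemma}

\pro In this proof $\pi$ is the usual constant and $e(x)=\exp(2\pi ix)$. The
continuous periodic function $g(\bx)=\sum_{\bp\in\bZ^n}h((\bx+\bp)/\delta)$ has
the Fourier coefficients
$$
\gamma_\bk=\delta^n\prod_{i=1}^n
\Big(\frac{\sin\pi\delta k_i}{\pi\delta k_i}\Big)^2\qquad(\bk\in\bZ^n),
$$
where a factor with $k_i=0$ is read as $1$. They are non-negative and summable,
and $\sum_\bk\gamma_\bk=g(0)=1$ because $\delta\le1$. Consider also the Fej\'er
kernel
$$
F(x)=\sum_{|l|<Q}\Big(1-\frac{|l|}Q\Big)e(lx)
=\frac1Q\Big|\sum_{l=1}^{Q}e(lx)\Big|^2\ge0 .
$$
Let $\theta_1,\dots,\theta_m$ be the columns of $\Theta$. Expanding $g$ in its
Fourier series and summing over $\bq$, we obtain
$$
\begin{aligned}
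T_Q(\Theta)&=\sum_{\bq\in\bZ^m}h\Big(\frac{\bq-2Q\one}{Q}\Big)\,g(\Theta\bq-\by)\\
&=\sum_{\bk\in\bZ^n}\gamma_\bk\,e\big(\bk\cdot(2Q\Theta\one-\by)\big)
\prod_{j=1}^mF(\bk\cdot\theta_j).
\end{aligned}
$$
The term $\bk=0$ equals $\delta^nQ^m=V$. For $\bk\ne0$, the integral of
$F(\bk\cdot\theta)$ over a unit cube of $\bR^n$ is the constant term of $F$,
namely $1$. Hence $\int_\bI|T_Q-V|\,d\lambda\le\sum_{\bk\ne0}\gamma_\bk\le1$.
\qed

\medskip

For the lower bound on $S_Q$, and again in Section~5, we slice along the first
column. Write $\Theta=(\xi,\Theta')$ with $\xi\in\bR^n$, and correspondingly
$\bq=(q_1,\bq')$. For $E\subseteq\matnm$ let
$E(\Theta')=\{\xi:(\xi,\Theta')\in E\}$. When $m=1$ the primed variables are
simply absent. For fixed $\Theta'$ and $\bv=(\bq,\bp)$ with $q_1>0$, we have
$$
\Theta\bq+\bp-\by=q_1(\xi-\bz_\bv),\quad\mbox{where}\quad
\bz_\bv=\frac{\by-\bp-\Theta'\bq'}{q_1}. \leqno{(4.2)}
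$$
Let $K_\epsilon$ be the open $\epsilon$-neighbourhood of $K$.

\begin{lemma}\label{lower}
For every $\epsilon>0$ we have\/
$\displaystyle\liminf_{Q\to\infty}\int_{K_{2\epsilon}}S_Q\,d\lambda\ge
cV\lambda(K)$.
\end{lemma}

\pro Fix $\Theta'$ and consider the open set
$$
\Omega=\Big\{(\ba,\bb)\in(\tfrac32,\tfrac52)^m\times\bR^n:\
-\frac{\bb+\Theta'\ba'}{a_1}\in K_\epsilon(\Theta')\Big\}.
$$
For each $\ba$, the admissible $\bb$ form a set of measure
$a_1^n\lambda(K_\epsilon(\Theta'))$. Therefore
$\lambda(\Omega)\ge\lambda(K(\Theta'))$.

Let $Q>(1+|\by|)/\epsilon$ and $\bv\in P(\pi)\cap Q\Omega$. The point
$\bz_\bv-\by/q_1$ lies in $K_\epsilon(\Theta')$. By (4.2), the function
$\xi\mapsto w_\bv(\xi,\Theta')$ vanishes unless $|\xi-\bz_\bv|<\delta/q_1$. As
$(\delta+|\by|)/q_1<\epsilon$, it vanishes outside $K_{2\epsilon}(\Theta')$.
Its integral is
$$
h\Big(\frac{\bq-2Q\one}{Q}\Big)\Big(\frac\delta{q_1}\Big)^n
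\ge2^{-m}\Big(\frac{\delta}{3Q}\Big)^n=2^{-m}3^{-n}\,V\,Q^{-m-n}.
$$
Summing over these $\bv$ and using Lemma~\ref{density}, we get
$$
\liminf_{Q\to\infty}\int_{K_{2\epsilon}(\Theta')}S_Q(\xi,\Theta')\,d\xi
\ge cV\lambda(K(\Theta')).
$$
Now integrate over $\Theta'$ and apply Fatou's lemma. \qed

\medskip

\noindent{\bf Proof of Proposition~\ref{scale}. }
Let $\epsilon$ be so small that $K_{2\epsilon}\subseteq\bI$. On
$K_{2\epsilon}$, the function $S_Q$ vanishes outside the set
$E=A_Q\cup(K_{2\epsilon}\setminus K)$. So by Lemma~\ref{upper},
$$
\int_{K_{2\epsilon}}S_Q\,d\lambda\le\int_ET_Q\,d\lambda
\le V\lambda(A_Q)+V\lambda(K_{2\epsilon}\setminus K)+1 .
$$
Comparison with Lemma~\ref{lower} gives
$$
\liminf_{Q\to\infty}\lambda(A_Q)\ge
c\,\lambda(K)-\lambda(K_{2\epsilon}\setminus K)-1/V .
$$
Since $K$ is compact, $\lambda(K_{2\epsilon}\setminus K)$ tends to $0$ with
$\epsilon$. \qed

\section{Proofs of the main results}

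\subsection{Proof of Theorem~\ref{thm1}}

Suppose that, for a set of matrices $\Theta$ of positive measure, (1.2) has
only finitely many solutions in $P(\pi)$. We show that (1.1) converges, which
proves the first assertion. By countable additivity and inner regularity, there
are an integer $N\ge1$, a unit cube $\bI$ and a compact set $K\subset\bI$ with
$\lambda(K)>0$ such that
$$
|\Theta\bq+\bp-\by|>\psi(|\bq|)\quad\mbox{for all }\Theta\in K
\mbox{ and }(\bq,\bp)\in P(\pi)\mbox{ with }|\bq|\ge N. \leqno{(5.1)}
$$
Choose $V>1/(c\lambda(K))$. By Proposition~\ref{scale} there are $\alpha>0$ and
$t_0\in\bN$, with $3^{t_0}\ge N$, such that $\lambda(A_{3^t})\ge\alpha$ for all
$t\ge t_0$. For such $t$, write $Q=3^t$ and put
$$
r_t=\frac{\psi(3Q)}{3Q},\qquad\rho_t=\frac{\delta_Q}{Q},\qquad
\mbox{so that}\qquad
\Big(\frac{r_t}{4\rho_t}\Big)^n=\frac{3^{tm}\psi(3^{t+1})^n}{12^nV}.
$$
Since $\psi$ is non-increasing, $r_{t+1}\le r_t/3$.

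Fix $\Theta'$. We check that Lemma~\ref{gaps} applies to $C=K(\Theta')$ and
$C_t=A_{3^t}(\Theta')$. Let $\xi\in C_t$, and let $\bv=(\bq,\bp)\in P(\pi)$ be a
solution of (4.1) for $\Theta=(\xi,\Theta')$. By (4.2) we have
$|\xi-\bz_\bv|<\delta_Q/q_1<\rho_t$. On the other hand, for every $\xi^*\in C$,
(4.2) and (5.1) give
$$
|\xi^*-\bz_\bv|>\frac{\psi(|\bq|)}{q_1}\ge\frac{\psi(3Q)}{3Q}=r_t ,
$$
so that $\dist(\bz_\bv,C)\ge r_t$, as required.

We integrate the conclusion of Lemma~\ref{gaps} over $\Theta'$, which ranges
over a unit cube. This yields
$$
\frac{\alpha}{12^nV}\sum_{t\ge t_0}3^{tm}\psi(3^{t+1})^n
\le\sum_{t\ge t_0}\Big(\frac{r_t}{4\rho_t}\Big)^n\lambda(A_{3^t})
\le(1+3r_{t_0})^n<\infty .
$$
The terms of (1.1) with $3^{t+1}\le j<3^{t+2}$ add up to at most
$9^m\,3^{tm}\psi(3^{t+1})^n$. Hence (1.1) converges.

The second assertion has the usual proof. For $\bq\ne0$, the map
$\Theta\mapsto\Theta\bq\bmod\bZ^n$ carries Lebesgue measure on a unit cube to
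Haar measure on $\bR^n/\bZ^n$, as one sees by integrating characters. The
matrices of the cube which satisfy (1.2) for some $\bp\in\bZ^n$ therefore form
a set of measure at most $(2\psi(|\bq|))^n$. There are $O(j^{m-1})$ vectors
$\bq$ with $|\bq|=j$. So if (1.1) converges, the Borel--Cantelli lemma shows
that, for almost every $\Theta$, only finitely many $\bq$ occur in solutions of
(1.2). Each of them occurs with finitely many $\bp$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Fix $\Phi\in GL(n,\bR)$, and choose $L\ge1$ such that
$|\bx|/L\le|\Phi\bx|\le L|\bx|$ for all $\bx\in\bR^n$. We have
$$
\Theta\bq+\Phi\bp-\by=\Phi\big(\Phi^{-1}\Theta\,\bq+\bp-\Phi^{-1}\by\big),
$$
and the linear bijection $\Theta\mapsto\Phi^{-1}\Theta$ preserves null sets.
Apply Theorem~\ref{thm1} to the vector $\Phi^{-1}\by$, with the function
$\psi/L$ if (1.1) diverges and with $L\psi$ if it converges. This gives the
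required conclusion on (1.3) for almost every $\Theta$. Almost every $\Phi$ is
invertible and the sets involved are Borel, so Fubini's theorem finishes the
proof. \qed

\bigskip

\noindent{\bf Remark.} The set $P(\pi)$ entered the argument only through
(3.1). Theorems~\ref{thm1} and~\ref{thm2} thus remain true, with the same
proofs, for any subset of $\bZ^{m+n}$ which satisfies (3.1) for some $\kappa>0$.
Examples are $\bZ^{m+n}$ itself and the cosets of its subgroups of finite index.

\end{document}
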